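\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant

\title{Making Triangles Colorful, Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardinal, Knauer, Micek, and Ueckerdt showed that every finite planar point set has a $k$-coloring in which all colors appear in each homothet of a given triangle that holds at least $144k^8$ of the points. We give a short proof from first principles. A greedy sweep produces all $k$ colors directly, and its analysis is a double count; no two-coloring theorem and no recursion on $k$ are needed. The argument also lowers the threshold to $O(k^3)$, where the best earlier bound was $O(k^{4.09})$.
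\end{abstract}

\maketitle

\section{Introduction}

A finite point set $P$ and a family of geometric shapes define a \emph{range space}, whose \emph{ranges} are the subsets of $P$ cut out by the shapes. A basic question is whether $P$ can be split into many classes, each of which meets every large range. The dual question, in which the shapes are split instead of the points, is the problem of decomposing multiple coverings.

Here the shapes are the \emph{homothets} of a triangle $T$, that is, the sets $\lambda T+v$ with $\lambda>0$ and $v\in\mathbb{R}^2$. Given a $k$-coloring of $P$, call a range \emph{colorful} if all $k$ colors occur in it. Let $p(k)$ be the least integer such that every finite $P\subseteq\mathbb{R}^2$ has a $k$-coloring in which all ranges of size at least $p(k)$ are colorful.

We give a direct proof that $p(k)$ is bounded by a polynomial.

\subsection{Previous works.}

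The subject goes back to Pach~\cite{Pa80}, and is surveyed in~\cite{survey}. For translates of a convex polygon the threshold is linear in $k$~\cite{GV11}. Table~\ref{tab:summary} lists the bounds for homothets of a triangle.

\begin{table}[ht]
\footnotesize\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Bound & Reference & Method \\
\hline\hline
$p(2)\leq 12$ & \cite{KP11} & two-coloring a forest built by a sweep \\
$p(k)\leq 12^{2^k}$ & \cite{KP12} & reduction to two colors \\
$p(k)\leq 144k^8$ & \cite{CKMU13} & $p(2)\leq 12$ and doubling the colors \\
$p(k)=O(k^{4.53})$ & \cite{KP14} & $p(2)\leq 12$ and sharper doubling \\
$p(k)=O(k^{4.09})$ & \cite{KP15} & $p(2)\leq 9$ and sharper doubling \\
\hline
$p(k)=O(k^3)$ & this paper & greedy coloring \\
\hline
\end{tabular}
\vspace{2ex}
\caption{\label{tab:summary}Upper bounds for homothets of a triangle.}
\end{table}

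The earlier polynomial bounds are all proved in two stages. The first is the theorem of Keszegh and P\'alv\"olgyi~\cite{KP11,KP15} that $p(2)$ is bounded, which holds even for octants in $\mathbb{R}^3$. Most of the work lies there: the proof in~\cite{KP15} maintains a forest and a staircase, subject to four invariants, under four kinds of updates. Ackerman, Keszegh, and Vizer~\cite{AKV17} have another proof for triangles, based on Delaunay triangulations, with a larger constant.

The second stage, introduced by Cardinal, Knauer, Micek, and Ueckerdt~\cite{CKMU13}, splits every color class in two and uses a covering argument to bound $p(2k)$ in terms of $p(2)$ and $p(k)$. It was sharpened in~\cite{KP14} and extended to octants in~\cite{CKMU14}.

\subsection{Our Result.}

We prove the main theorem of~\cite{CKMU13} in a stronger form.

\begin{theorem}
\label{th:main}
For every triangle $T$ and every $k\geq 2$ we have $p(k)\leq 30000\,(k-1)^3$. In particular, for every $k\geq 1$, every finite set $P\subseteq\mathbb{R}^2$ has a $k$-coloring in which all colors appear in each homothet of $T$ with at least $144k^8$ points of $P$.
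\end{theorem}

The proof replaces both stages by a single counting lemma, and uses no outside result. We visit the ranges in order, supply each missing color on a point that is still uncolored, and show that such points never run out. The constant is not optimized, and for small $k$ the bound of~\cite{KP15} is better.

Some ingredients are borrowed. Leaving points uncolored, and spending one from the middle of a range when a color is missing, is the strategy of Asinowski et al.~\cite{A13} for bottomless rectangles. Viewing triangles as octants, sweeping along one axis, and treating comparable and incomparable points differently, with a special role for the middle of a staircase, come from Keszegh and P\'alv\"olgyi~\cite{KP11,KP15}. Our sweep runs in the direction opposite to theirs, so that points leave instead of arriving. This is why the impossibility result for semi-online algorithms in~\cite{CKMU14} does not apply to it.

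\section{Proof}

Fix $k\geq 2$, and put
\[
h=k-1,\qquad s=500h^2,\qquad m=60hs=30000h^3 .
\]
Let $P$ be a finite set in the plane $x+y+z=0$ of $\mathbb{R}^3$, in which no two points agree in any coordinate. Since the coordinates sum to zero,
\begin{equation}
\label{eq:anti}
\text{no point of $P$ is smaller than another in all three coordinates.}
\end{equation}
An \emph{$m$-range} is a set of exactly $m$ points of the form
\[
R=\{w\in P:\ x(w)\leq a,\ y(w)\leq b,\ z(w)\leq c\}.
\]
For each $m$-range we fix one such triple $(a,b,c)$, its \emph{apex}. We regard $x$ as the height. A \emph{staircase} is a sequence of points along which $y$ decreases and $z$ increases.

\medskip
\noindent\textbf{The coloring.}
Start with all points uncolored, and visit the $m$-ranges in order of non-increasing $a$. As long as the current range $R$ misses some color, give that color to one uncolored point of $R$, chosen as follows.
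\begin{itemize}
\item[(A)] If $R$ contains a staircase of $3s$ uncolored points, choose the highest of its middle $s$ points.
\item[(B)] Otherwise, choose the highest uncolored point of $R$.
\end{itemize}
Exchanging $y$ and $z$ only reverses the staircases, so the rules are symmetric in $y$ and $z$.

\begin{lemma}
\label{lem:main}
Whenever the current range misses a color, at least $m/3$ of its points are uncolored.
\end{lemma}

\begin{proof}
Suppose that the current range $R$, with apex $(a,b,c)$, misses a color, and that the statement held at all earlier steps. Fix any one color and one of the two rules. Let $q_1,\dots,q_N$ be the points of $R$ that have so far received this color by this rule, in chronological order. We shall bound $N$.

Let $R_j$, with apex $(a_j,b_j,c_j)$, be the range that was current when $q_j$ was chosen. Thus $a_1\geq\dots\geq a_N\geq a$. Define the intervals
\[
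Y_j=[y(q_j),b_j]\qquad\text{and}\qquad Z_j=[z(q_j),c_j],
\]
and set $(d,\ell)=(m/s,\,s)$ for rule~(A) and $(d,\ell)=(3s,\,m/3)$ for rule~(B).

\medskip
\noindent\emph{Step 1: no number lies in more than $d$ of the $Y_j$, or in more than $d$ of the $Z_j$.}

By symmetry it is enough to treat the $Z_j$. Let $t$ be a number for which $F=\{j: t\in Z_j\}$ is nonempty, and let $f=\min F$. Consider $i<j$ in $F$. The range $R_j$ missed our color after $q_i$ had received it, so $q_i\notin R_j$. But $x(q_i)\leq a\leq a_j$ and $z(q_i)\leq t\leq c_j$. Hence $y(q_i)>b_j$, that is,
\begin{equation}
\label{eq:left}
\text{$Y_j$ lies strictly to the left of $Y_i$.}
\end{equation}
We now have $a_j\leq a_i$, $b_j<b_i$ and $z(q_j)\leq t\leq c_i$, so
\begin{equation}
\label{eq:in}
\text{every $w\in R_j$ with $z(w)\leq z(q_j)$ belongs to $R_i$.}
\end{equation}

For rule~(A), let $S_j$ consist of the first $s$ points of the staircase from which $q_j$ was chosen. Every $w\in S_j$ has $y(w)\in Y_j$ and $z(w)<z(q_j)$. So the sets $S_j$, $j\in F$, are pairwise disjoint by~\eqref{eq:left}, and all lie in $R_f$ by~\eqref{eq:in}. Hence $|F|\leq m/s$.

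For rule~(B), take again $i<j$ in $F$. By~\eqref{eq:in}, $q_j$ was an uncolored point of $R_i$ when $q_i$ was chosen, so $x(q_j)<x(q_i)$. Also $y(q_j)<y(q_i)$ by~\eqref{eq:left}, and therefore $z(q_j)>z(q_i)$ by~\eqref{eq:anti}. Thus the points $q_j$, $j\in F$, formed an uncolored staircase in $R_f$ just before $q_f$ was colored. Rule~(A) did not apply at that moment, so $|F|<3s$.

\medskip
\noindent\emph{Step 2: $N\leq 2d\,(1+m/\ell)$.}

Since $q_j\in R$, if $b_j>b$ then $b\in Y_j$, and if $c_j>c$ then $c\in Z_j$. By Step~1 this accounts for at most $2d$ indices. Let $j$ be any other index. The range $R_j$ has at least $\ell$ points $w$ with $x(w)\leq x(q_j)$. For rule~(A), take the middle $s$ points of the staircase. For rule~(B), take the points of $R_j$ that were uncolored when $q_j$ was chosen; there were at least $m/3$ by induction.

Each such $w$ lies in $R$, because $x(q_j)\leq a$, $b_j\leq b$ and $c_j\leq c$. By~\eqref{eq:anti} it has $y(w)\geq y(q_j)$ or $z(w)\geq z(q_j)$, that is, $y(w)\in Y_j$ or $z(w)\in Z_j$. By Step~1, each of the $m$ points of $R$ therefore arises for at most $2d$ indices $j$. Hence $(N-2d)\,\ell\leq 2dm$, as claimed.

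\medskip
Step~2 gives $N\leq 120h(1+60h)<16s$ for rule~(A), and $N\leq 24s$ for rule~(B). So every color occurs at most $40s$ times in $R$. At most $h$ colors occur in $R$, and so at most $40hs=2m/3$ of its points are colored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $k\geq 2$. Map $\mathbb{R}^2$ affinely onto the plane $x+y+z=0$ so that $T$ becomes the triangle $x,y,z\leq 1$. Every homothet of $T$ then has the form $x\leq a$, $y\leq b$, $z\leq c$. Each of the finitely many ranges is cut out by a homothet with no point of $P$ on its boundary, and so survives a small perturbation of $P$ within the plane. We may therefore assume that no two points agree in any coordinate.

By Lemma~\ref{lem:main} the greedy procedure never gets stuck, so it makes every $m$-range colorful. Color the remaining points arbitrarily. A homothet with at least $m$ points contains an $m$-range, obtained by decreasing $a$. Hence $p(k)\leq m$.

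Finally, $k^2\geq 4h$ gives $144k^8\geq 36864h^4>m$, and the case $k=1$ is trivial.
\end{proof}

\section{Open problems}

The known lower bounds on $p(k)$ are linear, and the main question is still whether $p(k)=O(k)$. In the proof above, each color occurs $O(m^{2/3})$ times in the current range. A selection rule that reduces this number to a constant would give a linear bound.

Lemma~\ref{lem:main} uses the plane $x+y+z=0$ only through~\eqref{eq:anti}, so it holds for every finite set in $\mathbb{R}^3$ with distinct coordinates that satisfies~\eqref{eq:anti}. The layering argument of Cardinal et al.~\cite[proof of Lemma~3]{CKMU14} turns a threshold $m$ for octants on such sets into a threshold $(k-1)m$ for octants on arbitrary finite sets. This gives $O(k^4)$ for octants, and hence for decomposing finite coverings by homothets of a triangle, in place of $O(k^{5.09})$~\cite{KP15}. Can the extra factor $k$ be avoided?

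\end{document}
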